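\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\letale}{\text{\normalfont l\'et}}
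\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\logDA}{\mathrm{logDA}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Log $h$-descent for logarithmic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that log $h$-motives and log \'etale motives over a field of characteristic zero agree rationally, and also integrally for objects that are bounded above. As an application, we prove the two conjectures of Opdan, Park, and {\O}stv{\ae}r on log differential forms.
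\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is about descent for the logarithmic $h$-topology. Opdan, Park, and {\O}stv{\ae}r introduced this topology in \cite{OPO}. They established descent for log \'etale cohomology with torsion coefficients, defined a category of log $h$-motives, and made two conjectures about log differential forms. We show that in characteristic zero, log $h$-descent follows from log \'etale descent and invariance under the log interval $\square=(\P^1,\infty)$. This identifies the category of rational log $h$-motives and settles both conjectures.

For schemes, the corresponding results are basic to the theory. Voevodsky defined motives by means of the $h$-topology \cite{VoeHom} and compared them rationally with motives with transfers \cite{VoeTri}. The work of Ayoub \cite{Ayo} and Cisinski--D\'eglise \cite{CD} shows that $h$-descent is built into stable \'etale $\A^1$-homotopy theory. Differential forms are not $\A^1$-invariant, but they too satisfy $h$-descent on smooth varieties in characteristic zero, by Lee \cite{Lee} and Huber--J\"order \cite{HJ}; see \cite{Geisser} for the $eh$-topology. The logarithmic setting has an additional difficulty. The log point admits no cover by log smooth schemes, and it appears in the \v{C}ech nerve of a cover as simple as $\square\to\P^1$; see \cite[Remarks 4.19, 4.23]{OPO}. A cohomology theory must therefore be extended to such objects before descent can be formulated. For $\A^1$-invariant theories, motives of general log schemes were studied by Howell \cite{Howell} and Shuklin \cite{Shuklin}, and Park recently constructed six functors for Kummer \'etale cohomology \cite{ParkKet}. Without $\A^1$-invariance, Chen \cite{Chen} compared the dividing \'etale and log \'etale topologies for motives with transfers, and Park \cite{ParkMS} identified $\logSH$ with motivic spectra. These last two comparisons take place on log smooth schemes.

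Let $k$ be a field of characteristic zero. Let $\logSH^\eff_\letale(k)$ be the $\infty$-category of $\square$-invariant log \'etale sheaves of spectra on log smooth schemes over $k$, as in \cite{logDM}, \cite{logSH}. Let $\ul{\logSH}{}^\eff_\lh(k)$ be the $\infty$-category of $\square$-invariant log $h$-sheaves on all fs log schemes of finite type over $k$. Our main result, Theorem~\ref{thm:main}, states that the restriction functor
\[
\ul{\logSH}{}^\eff_\lh(k)\longrightarrow \logSH^\eff_\letale(k)
\]
is conservative, is an equivalence on rational objects, and is an equivalence on objects whose homotopy groups are bounded above. The last class contains the cohomology of every strictly $\square$-invariant log \'etale sheaf of abelian groups. So each of these theories extends uniquely to a $\square$-invariant log $h$-sheaf on all fs log schemes of finite type. Neither $\A^1$-invariance nor transfers are assumed. In particular, there is a symmetric monoidal equivalence
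\[
\logDA^\eff_\letale(k,\Q)\simeq \ul{\logDA}{}^\eff_\lh(k,\Q),
\]
and likewise after $\P^1$-stabilization. We do not prove the comparison for objects that are neither rational nor bounded above.

Theorem~\ref{thm:forms} applies this to log differentials. It shows that $R\Gamma_\lh(-,\Omega^q_\lh)$ is $(\P^m,\P^{m-1})$-invariant on all qcqs fs log schemes over $k$, and that
\[
R\Gamma_\Zar(X,\Omega^q)\simeq R\Gamma_\lh(X,\Omega^q_\lh)
\]
for log smooth $X$. This proves \cite[Conjectures 4.17, 4.18]{OPO}. It also gives a Du Bois complex with bounded coherent cohomology for every fs log scheme of finite type (Corollary~\ref{cor:dubois}).
\vspace{0.1in}

Section~\ref{sec:generators} uses log valuation rings to show that the log $h$-topology is generated by strict $h$-covers and the base changes of three kinds of toric morphisms, in any characteristic. Section~\ref{sec:schemes} proves that the restriction of a $\square$-invariant log \'etale sheaf to smooth schemes satisfies $h$-descent. Here Kummer descent takes the place of transfers.

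Sections~\ref{sec:kan} and~\ref{sec:descent} construct the extension to all log schemes. We take a left Kan extension from log smooth schemes and then sheafify, as Elmanto and Morrow do for motivic cohomology of schemes \cite{EM}. The Kan extension by itself gives the wrong answer. For $\Omega^1$ on the log point, it produces the extra homology group of the log cotangent complex. The key computation, Proposition~\ref{prop:stalks}, shows that such errors disappear once all roots of the log structure are adjoined. The reason is that the ideal generated by all roots of a function is idempotent. Passing to divisible monoids is also the mechanism behind saturated descent in \cite{BLMP}. Section~\ref{sec:applications} contains the comparison of motives and the results on differential forms.

\subsection*{Convention}
Log schemes are fs and have Zariski log structures, except for spectra of the log rings that represent pro-objects. Fiber products are fs fiber products. Presheaves take values in spectra, sheaves satisfy \v{C}ech descent, and a presheaf is evaluated on a pro-object by a filtered colimit. For a presheaf $H$, a strict closed subscheme $Z\subset X$, and a morphism $Y\to X$, we write
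\[
H(Y|Z):=\fib\big(H(Y)\to H(Y\times_X Z)\big).
\]
Morphisms of universal $H$-descent include those with a section and are closed under composition, and if $fg$ is one then so is $f$ \cite[Lemma 4.2]{OPO}. From Section~\ref{sec:schemes} on, $k$ is a field of characteristic zero, and $\Sch$, $\Sm$, $\lSch$, $\lSm$ denote the categories of schemes, smooth schemes, fs log schemes, and log smooth fs log schemes of finite type over $k$. Schemes carry the trivial log structure.

\section{Generators for the log \texorpdfstring{$h$}{h}-topology}
\label{sec:generators}

In this section we reduce log $h$-descent to descent along a short list of covers.

The log $h$-topology is generated by the finitely presented, universally subtrusive morphisms of qcqs fs log schemes \cite[Definition 3.3]{OPO}. An exact morphism is a log $h$-cover if and only if its underlying morphism is an $h$-cover \cite[Proposition 3.11]{OPO}. Log blow-ups, log \'etale covers, and log cdh-covers are log $h$-covers \cite[Propositions 3.13, 3.24, 3.25]{OPO}.

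Let $\A_\N$ be the affine line with log structure at the origin, and let $\pt_\N\subset\A_\N$ be the origin with the induced log structure. Consider the log $h$-covers
\begin{equation}\label{eq:three}
\Bl\to\A_\N^2,\qquad [n]\colon\A_\N\to\A_\N\quad(n\geq1),\qquad \A_\N\to\A^1.
\end{equation}
The first is the log blow-up of the origin, the second is the $n$th power map, and the third forgets the log structure.

\begin{theorem}\label{thm:generators}
Let $S$ be a qcqs fs log scheme. On the category of finitely presented fs log schemes over $S$, the log $h$-topology is generated by the strict $h$-covers and the base changes of the morphisms \eqref{eq:three}.
\end{theorem}

The proof rests on a lifting property for log valuation rings in the sense of \cite[Definition 2.8]{OPO}.

\begin{lemma}\label{lem:lifting}
Let $(V,P)$ be a log valuation ring such that the fraction field $K$ of $V$ is algebraically closed, $P$ is divisible, and $\alpha\colon P\to V$ is surjective. Let $Y\to X$ be an exact morphism of fs log schemes, and let $x\colon\Spec(V,P)\to X$ be a morphism. Then every lift of $\ul x$ to $\ul Y$ underlies a lift of $x$ to $Y$.
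\end{lemma}
\begin{proof}
Pull back $\cM_X$ and $\cM_Y$ to $\Spec V$, and let $P_0\to Q_0$ be the map of stalks at the closed point. It is injective by exactness. We must extend $P_0\to P$ to a homomorphism $Q_0\to P$ over $V$.

Let $P_0'$, $Q_0'$, $P'$ be the faces of elements with nonzero image in $V$. Since $P$ is valuative and $\alpha$ is logarithmic and surjective, $\alpha$ identifies $P'$ with $V-\{0\}$. The group $\Lambda:=P^\gp/K^*$ is an ordered $\Q$-vector space. It is nonzero because $0\in\alpha(P)$. An element of $P^\gp$ with strictly positive image in $\Lambda$ lies in $P$ and maps to $0\in V$.

The map $P_0/P_0'\to Q_0/Q_0'$ is the map of characteristic monoids at the generic point of $\Spec V$. It is thus an exact, hence injective, map of sharp fs monoids. The map of dual cones is therefore surjective, and so is the map of their interiors. This says that every local homomorphism $P_0/P_0'\to\Q_{\geq0}$ extends to a local homomorphism $Q_0/Q_0'\to\Q_{\geq0}$. That is a first-order statement about linear equations and inequalities. Since the theory of nonzero ordered $\Q$-vector spaces is complete, it also holds for $\Lambda$. Hence $P_0/P_0'\to\Lambda_{\geq0}$ extends to a local homomorphism $\mu\colon Q_0/Q_0'\to\Lambda_{\geq0}$.

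Inside $Q_0^\gp$ we have $P_0^\gp\cap (Q_0')^\gp=(P_0')^\gp$, by the injectivity just noted. So the maps $P_0^\gp\to P^\gp$ and $(Q_0')^\gp\to K^*$ glue to a map on $P_0^\gp+(Q_0')^\gp$ that lifts $\mu$. Since $K^*$ is divisible, this extends to a map $\rho\colon Q_0^\gp\to P^\gp$ that lifts $\mu$. If $q\in Q_0'$, then $\rho(q)\in P'=V-\{0\}$ is the image of $q$ in $V$. If $q\in Q_0-Q_0'$, then $\mu(q)>0$, so $\rho(q)\in P$ and $\alpha\rho(q)=0$. Thus $\rho$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
The listed covers generate a coherent topos, which has enough points by Deligne's theorem \cite[Expos\'e VI, \S9]{SGA4}. It suffices to show that $p(Y)\to p(X)$ is surjective for every such point $p$ and every log $h$-cover $Y\to X$.

The point $p$ is represented by a pro-object $(X_i)$, and we may take the $X_i$ affine. Put $V:=\colim\Gamma(X_i,\cO)$ and $P:=\colim\Gamma(X_i,\cM)$. By finite presentation, $p(Y)$ is the set of $S$-morphisms $\Spec(V,P)\to Y$. Because $p$ lifts along strict $h$-covers, every finitely presented $h$-cover of $\Spec V$ has a section. So $V$ is a valuation ring with algebraically closed fraction field \cite{GK}. Lifting along the morphisms \eqref{eq:three} says, respectively, that $P$ is valuative, that $P$ is divisible, and that $P\to V$ is surjective.

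Let $x\in p(X)$. After shrinking $X$, there is a log blow-up of $X$ over which $Y\to X$ becomes exact; see \cite[Theorem III.2.6.7]{Ogu} or \cite[Theorem 1.1]{FKato}. Since $P$ is valuative, $x$ lifts to this blow-up, so we may assume $Y\to X$ is exact. Then $\ul Y\to\ul X$ is an $h$-cover, so $\ul x$ lifts, and Lemma~\ref{lem:lifting} lifts $x$.
\end{proof}

\begin{definition}
For $f\in\Gamma(X,\cO)$, let $X(f):=X\times_{\A^1}\A_\N$ be the log scheme obtained by adjoining a logarithm of $f$. Thus $X(0)=X\times\pt_\N$. A log scheme is \emph{free of rank $r$} if it is given in the form $T(f_1,\dots,f_r)$ for a scheme $T$. It is \emph{locally free} if it is Zariski locally free. We write $\bG:=(\P^1,0+\infty)$ and view $\pt_\N$ as the origin of $\bG$.
\end{definition}

If $X$ has a chart $P$ and $\Sigma$ is a subdivision of the dual cone of $P$, we write $X_\Sigma\to X$ for the pullback of the associated toric morphism. All subdivisions are taken to be projective, so $X_\Sigma\to X$ is a log blow-up. If $\Sigma$ is smooth, then $X_\Sigma$ is locally free.

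\begin{proposition}\label{prop:excision}
Let $H$ be a log $h$-sheaf.
\begin{enumerate}[(i)]
\item If $Y\to X$ is proper and is an isomorphism over the complement of a strict closed subscheme $Z$, then $H(X|Z)\simeq H(Y|Z)$.
\item If $H$ is $\square$-invariant, then $H(X\times\bG)\simeq H(X\times\pt_\N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $W:=Y\times_XZ$. The morphisms $Y\amalg Z\to X$ and $Y\amalg(W\times_ZW)\to Y\times_XY$ are log cdh-covers. Hence the map of log $h$-sheaves $Y\amalg_WZ\to X$ is an epimorphism and a monomorphism. As $W\to Y$ is a monomorphism, this pushout is a homotopy pushout, which proves (i). For (ii), apply (i) to $X\times\bG\to X\times\square$ and $Z=X\times\{0\}$.
\end{proof}

For strict $Y\to X$, part (i) only requires descent for strict cdh-covers. We call this case \emph{strict excision}. It includes invariance under nilpotent thickenings.

\section{\texorpdfstring{$h$}{h}-descent on smooth schemes}
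\label{sec:schemes}

In this section we show that motivic sheaves satisfy $h$-descent when restricted to schemes.

A \emph{motivic sheaf} is a log \'etale sheaf $F$ on $\lSm$ such that $F(Y)\simeq F(Y\times\square)$ for all $Y$. It is then $(\P^m,\P^{m-1})$-invariant for all $m$ \cite[Proposition 7.3.1]{logDM}, \cite[Proposition 3.2.18]{logSH}. The only consequences of log \'etale descent that we use are strict \'etale descent, descent along base changes of $[n]$, and invariance under log blow-ups. When we form an action of $\mu_n$, we work over $k(\mu_n)$. This is harmless, since it only occurs in \'etale local statements or over rings containing an algebraic closure of $k$.

We use the following standard form of Nisnevich excision. Let $T$ be smooth over $\A^r$, and let $Z\subset T$ be the zero locus of the last coordinate. Zariski locally, $T$ and $Z\times\A^1$ have a common Nisnevich neighborhood of $Z$ over $\A^r$ \cite[\S3.2]{MV}. Consequently:
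\begin{itemize}
\item[$(*)$] A Nisnevich sheaf on smooth $\A^r$-schemes is zero if it vanishes whenever $Z=\emptyset$ and whenever $T=Z\times\A^1$.
\end{itemize}

Let $F$ be a motivic sheaf. Its restriction to $\Sm$ sends blow-up squares with smooth center to cartesian squares \cite[Theorem 7.3.3]{logDM}. Indeed, Nisnevich excision reduces this to the blow-up of $Z\times(\P^c,\P^{c-1})$ along $Z\times\{0\}$, which is a $\square$-bundle over the exceptional divisor. A Nisnevich sheaf on $\Sm$ with this property extends uniquely to a cdh-sheaf on $\Sch$, namely the cdh-sheafification of its left Kan extension \cite[\S4]{Voecdh}, \cite[\S3]{CHSW}. We denote this extension by $F^\natural$.

\begin{theorem}\label{thm:schemes}
For every motivic sheaf $F$, the presheaf $F^\natural$ is an $h$-sheaf on $\Sch$.
\end{theorem}

By resolution of singularities, a cdh-sheaf on $\Sch/X$ that vanishes on smooth schemes is zero. Applying this to the failure of descent along the base changes of an \'etale cover of $X$, we see that $F^\natural$ is an \'etale sheaf. The next two lemmas treat ramified covers.

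\begin{lemma}\label{lem:roots}
Let $T$ be smooth over $\A^r$, let $D$ be the preimage of the coordinate hyperplanes, and let $T_m$ be the pullback of $T$ along the $m$th power map of $\A^r$. Then
\[
F^\natural(T|D)\simeq F^\natural(T_m|D)^{h\mu_m^r}.
\]
\end{lemma}
\begin{proof}
By descent for closed covers, $F^\natural(T|D)$ is the total fiber of the cube of values of $F$ on the intersections of the coordinate divisors. Adjoining one root at a time, we reduce to $r=1$. Let $\delta(T)$ be the fiber of $F^\natural(T|D)\to F^\natural(T_m|D)^{h\mu_m}$. This is a Nisnevich sheaf in $T$, and it vanishes when $D=\emptyset$. By $(*)$ we may assume $T=D\times\A^1$.

The same formula defines $\delta$ on open subsets of $D\times\square$, using $[m]\colon\square\to\square$. By Kummer descent, $\delta$ vanishes on those that do not meet $D\times\{0\}$. Hence $\delta(D\times\A^1)\simeq\delta(D\times\square)$, and this is zero by $\square$-invariance.
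\end{proof}

\begin{lemma}\label{lem:galois}
Let $Y\to X$ be a proper morphism in $\Sch$, and let a finite group $\Gamma$ act on $Y$ over $X$. Suppose $Y$ is a $\Gamma$-torsor over the complement of a closed subscheme $D\subset X$. Then $F^\natural(X|D)\simeq F^\natural(Y|D)^{h\Gamma}$.
\end{lemma}
\begin{proof}
By strict excision, the right side depends only on the torsor over $X-D$. The failure of the claim after a base change $T\to X$ is a cdh-sheaf and an \'etale sheaf in $T$. It vanishes when $T$ maps into $D$. By resolution of singularities, we may thus assume that $X$ is smooth over $\A^r$, that $D$ is the preimage of the coordinate hyperplanes, and we may work \'etale locally.

Let $N=\Z^r$. For a sublattice $N'\subset N$ of finite index, let $X_{N'}\to X$ be the pullback of the affine toric variety given by $N'$ and the positive orthant. After a choice of roots of unity, this is an $N/N'$-torsor over $X-D$. By Abhyankar's lemma \cite[Expos\'e XIII, \S5]{SGA1}, we may assume that the given torsor is induced from one of these. Put
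\[
A(N'):=F^\natural(X_{N'}|D)^{h(N/N')}.
\]
We must show that $A(N)\to A(N')$ is an equivalence.

We first claim that $A(N')\to A(mN')$ is an equivalence for all $N'$ and $m$. Choose a subdivision of the orthant that is smooth for $N'$. It is also smooth for $mN'$. The resulting modifications of $X_{N'}$ and $X_{mN'}$ are equivariant isomorphisms outside $D$, so they do not change $F^\natural(-|D)$. On each toric chart, the map between these modifications is of the form $T_m\to T$ in Lemma~\ref{lem:roots}, and the preimage of $D$ is the toric boundary. The claim follows.

Now choose $m$ with $mN\subset N'$. In the sequence
\[
A(N)\to A(N')\to A(mN)\to A(mN'),
\]
both composites of two consecutive maps are equivalences. Hence all three maps are equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schemes}]
The $h$-topology is generated by Zariski covers and proper surjections. We show by noetherian induction on $X$ that a proper surjection $Y\to X$ satisfies universal descent. We may assume $X$ is integral. There is a proper $X$-scheme $Y'$ with an action of a finite group $\Gamma$, such that $Y'$ is a $\Gamma$-torsor outside a closed subscheme $D\neq X$ and admits an $X$-morphism to $Y$. For example, choose a point of the generic fiber with values in a Galois extension $k'$ of $k(X)$ with group $\Gamma$, and normalize the closure of its image in $\prod_\Gamma Y$ (product over $X$) in $k'$.

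The morphism $Y'\amalg D\to X$ satisfies universal descent. Over $D$ it has a section. On $F^\natural(-|D)$, strict excision identifies its \v{C}ech nerve with $Y'\times\Gamma^\bullet$, and Lemma~\ref{lem:galois} applies, also after any base change. By induction, $Y\times_XD\to D$ satisfies universal descent. Hence so does $Y'\amalg(Y\times_XD)\to X$, which factors through $Y$.
\end{proof}

\section{Left Kan extension to log valuation rings}
\label{sec:kan}

For a presheaf $F$ on $\lSm$, let $LF$ be its left Kan extension to $\lSch$. In this section we compute $LF$ on local rings with divisible log structure. Throughout, $F$ is \emph{weakly motivic}, meaning that it satisfies strict Nisnevich descent, inverts log blow-ups, and is $\square$-invariant. Weakly motivic presheaves are closed under limits and colimits.

Put $O_r:=k[t_1^{1/\infty},\dots,t_r^{1/\infty}]=k[\Q_{\geq0}^r]$. For an $O_r$-algebra $A$, let $\br A_r$ be the pro-object of $\lSch$ given by the log ring $(A,\Q_{\geq0}^r)$. If $A$ is ind-smooth over $O_r$, this is a pro-object of $\lSm$, so $LF\br A_r=F\br A_r$. For an $O_{r+1}$-algebra $A$, we write
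\[
t:=t_{r+1},\qquad \ol A:=A/(t^{1/n}:n\geq1).
\]
For a toric object $B$ such as $\A^1$, $\square$, $\bG$, or $\pt_\N$, let $B_\infty$ be its formal limit along the power maps. We set
\[
F':=F(-\times\bG),\qquad F'_\infty:=F(-\times\bG_\infty),\qquad \ol F:=\cofib(F\to F'_\infty).
\]
The point $1\in\bG$ makes $\ol F$ a direct summand of $F'_\infty$. The inclusion $\pt_\N\subset\bG$ gives a natural map $LF'(X)\to LF(X\times\pt_\N)$.

Let $A$ be a henselian local $O_r$-algebra. A \emph{resolution} of $A$ is a simplicial $O_r$-algebra $R_\bullet$ with a weak equivalence $R_\bullet\to A$, such that each $R_n$ is ind-smooth, henselian, and local. Resolutions exist functorially for local homomorphisms. Indeed, take the bar construction of the comonad that sends $A$ to the henselization of the polynomial ring $O_r[A]$ at the preimage of the maximal ideal. The next lemma is a logarithmic form of a known method for computing Kan extensions; compare \cite[Appendix A]{EHKSY}.

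\begin{lemma}\label{lem:resolution}
If $R_\bullet\to A$ is a resolution, then $|F\br{R_\bullet}_r|\simeq LF\br A_r$ for every presheaf $F$ on $\lSm$.
\end{lemma}
\begin{proof}
Both sides preserve colimits in $F$. So it suffices to show that $Y(\br{R_\bullet}_r)\to Y(\br A_r)$ is a trivial Kan fibration for $Y\in\lSm$.

Let $I$ be the set of $i$ such that $t_i$ is not a unit in $A$. For a local $O_r$-algebra $B$ surjecting onto $A$, the log structure of $\br B_r$ has global sections $B^*\oplus\Q_{\geq0}^I$. Fix the image $y\in Y$ of the closed point. Near $y$, there is a sharp chart $Q$ such that $\ul Y\to\Spec k[Q]$ is smooth \cite[Proposition II.2.3.7, Theorem IV.3.3.1]{Ogu}. A morphism $\br B_r\to Y$ centered at $y$ consists of a $B$-point centered at $y$ and a compatible homomorphism $Q\to B^*\oplus\Q_{\geq0}^I$.

This description commutes with the limits that define matching objects. Moreover, such morphisms lift along a surjection $B\to B'$ with $B$ henselian. The homomorphism lifts because $Q^\gp$ is free, and the point then lifts by Hensel's lemma. Since $R_\bullet\to A$ is a trivial Kan fibration, each $R_n$ surjects onto its matching ring, and the claim follows.
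\end{proof}

The following is the Gysin equivalence of \cite[Theorem 7.5.4]{logDM} and \cite[Theorem 3.2.21]{logSH}. We recall the construction because we need its compatibility with extracting roots.

\begin{lemma}\label{lem:gysin}
For an ind-smooth $O_{r+1}$-algebra $R$, there is a cofiber sequence
\[
F\br R_r\to F\br R_{r+1}\to\ol F\br{\ol R}_r,
\]
natural in $R$ and $F$.
\end{lemma}
\begin{proof}
Let $s$ be the coordinate on $\square$. Let $\bD\to\square$ be the line bundle with fiber coordinates $u$ over $s\neq\infty$ and $t$ over $s\neq0$, where $t=us$. Let $\Delta$ be its zero section. The function $t$ defines a morphism $\bD\to\A^1$.

Let $Y=T(t_1,\dots,t_r)$ with $T$ smooth over $\A^{r+1}$, and let $Z\subset Y$ be the zero locus of $t$. Put $\bD_Y:=Y\times_{\A^1}\bD$. The fibers of $\bD_Y$ at $s=1$ and $s=0$ are $Y$ and $Z\times\A^1$. For each of these three log schemes $W$, let $C(W)$ be the cofiber of the map from $F(W)$ given by adding log structure along $\Delta$. We claim that the restriction maps
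\begin{equation}\label{eq:deformation}
C(Y)\leftarrow C(\bD_Y)\to C(Z\times\A^1)
\end{equation}
are equivalences.

By $(*)$ we may assume $Y=Z\times\A^1$, so $\bD_Y=Z\times\bD$. By Zariski descent, we may compactify $\bD$ to a $\square$-bundle $\ol\bD$ over $\square$ without changing $C$. Then $F(Z\times\ol\bD)\simeq F(Z)$. After adding log structure along $\Delta$, the toric log scheme $\ol\bD$ has a common log blow-up with $\bG\times\square$, and the two agree over $s\neq\infty$. So the value of $F$ becomes $F'(Z)$. Both values restrict isomorphically to the fibers at $s=0$ and $s=1$. This proves the claim. In the same way, $C(Z\times\A^1)\simeq\cofib(F(Z\times\square)\to F(Z\times\bG))$.

The morphism $\bD\to\A^1$, the divisor $\Delta$, and the two fibers are compatible with the power maps of $s$, $t$, and $u$. We can therefore form \eqref{eq:deformation} with $\br R_r\times_{\A^1_\infty}\bD_\infty$, naturally in $R$. It is a filtered colimit of diagrams of equivalences. Its right-hand term is $\ol F\br{\ol R}_r$.
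\end{proof}

For $m\in\Gamma(X,\cM_X)$, the \emph{shear} $\sigma_m\colon X\times\pt_\N\to X\times\pt_\N$ is the $X$-morphism that pulls back the generator $e$ of $\N$ to $e+m$. It is the identity on underlying schemes, and it is a virtual isomorphism in the sense of \cite{ParkKet}.

\begin{proposition}\label{prop:stalks}
Let $A$ be an $O_{r+1}$-algebra that is a henselian local domain.
\begin{enumerate}[(i)]
\item There is a cofiber sequence $LF\br A_r\to LF\br A_{r+1}\to L\ol F\br{\ol A}_r$, natural in $F$ and for local homomorphisms in $A$.
\item If $t=0$ in $A$, so that $\br A_{r+1}=\br A_r\times(\pt_\N)_\infty$, then the natural map $LF'_\infty\br A_r\to LF\br A_{r+1}$ is an equivalence.
\item If $t=0$ in $A$ and $r\geq1$, the shears by the elements $t_1^{1/n}$ induce an equivalence $\sigma^*\colon LF\br A_{r+1}\to LF\br A_{r+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We may assume $t$ is not a unit. Let $R_\bullet\to A$ be the functorial resolution over $O_{r+1}$. It is also a resolution over $O_r$. By flatness, $\ol R_\bullet$ computes $A\otimes^L_{k[t^{1/\infty}]}k$. The homotopy of this derived tensor product is $\ol A$ in degree $0$ and $\colim_nA[t^{1/n}]$ in degree $1$. Here $A[t^{1/n}]$ is the annihilator of $t^{1/n}$, and the transition maps are multiplication by positive powers of $t$. If $t\neq0$, the annihilators vanish. If $t=0$, the transition maps vanish. Hence $\ol R_\bullet$ is a resolution of $\ol A$ over $O_r$. Now apply Lemma~\ref{lem:gysin} to $R_\bullet$, realize, and use Lemma~\ref{lem:resolution}.

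(ii) Let $S_\bullet\to A$ be the functorial resolution over $O_r$. It maps to $R_\bullet$. By Lemma~\ref{lem:resolution}, the map in question is the realization of the right vertical map in
\[
\begin{array}{ccc}
F(\br{S_\bullet}_r\times\square_\infty)&\longrightarrow&F(\br{S_\bullet}_r\times\bG_\infty)\\
\downarrow&&\downarrow\\
F\br{R_\bullet}_r&\longrightarrow&F\br{R_\bullet}_{r+1}.
\end{array}
\]
The left vertical map realizes to an equivalence, because $S_\bullet\to R_\bullet$ is a map of resolutions of $A$. The cofiber of the top row is unchanged if we replace $\square$ and $\bG$ by $\A^1$ and $\A_\N$. Apply Lemma~\ref{lem:gysin} to $S_\bullet\otimes k[t^{1/\infty}]\to R_\bullet$. It identifies the map on horizontal cofibers with $\ol F\br{S_\bullet}_r\to\ol F\br{\ol R_\bullet}_r$. This also realizes to an equivalence, because $S_\bullet\to\ol R_\bullet$ is a map of resolutions of $A=\ol A$.

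(iii) Give $\A_\N\times\bG$ the coordinates $(t_1,x)$, and let $\pi\colon B\to\A_\N\times\bG$ be the log blow-up of $(0,0)$. The functions $(t_1,x/t_1)$ define a second log blow-up $\beta\colon B\to\A_\N\times\bG$. Let $\iota\colon\A_\N\times\pt_\N\to B$ be the locus $x/t_1=0$. Then $\beta\iota$ is the standard inclusion $i$, and $\pi\iota=i\sigma_{t_1}$. All these maps commute with the power maps. Pulling back to $S_\bullet$ and realizing, we obtain
\[
\pi^*,\beta^*\colon LF'_\infty\br A_r\longrightarrow\big|F(\br{S_\bullet}_r\times_{(\A_\N)_\infty}B_\infty)\big|
\]
and a map $\iota^*$ from the target to $LF\br A_{r+1}$. The maps $\pi^*$ and $\beta^*$ are equivalences since $F$ inverts log blow-ups, and $i^*=\iota^*\beta^*$ is an equivalence by (ii). Hence $\iota^*$ is an equivalence. So is $\sigma^*i^*=\iota^*\pi^*$, and therefore so is $\sigma^*$.
\end{proof}

\begin{definition}
A presheaf is \emph{bounded above} if there is an integer $d$ such that all of its values have $\pi_i=0$ for $i>d$. It is \emph{moderate} if it is bounded above or if all of its values are rational. We use the same terms for diagrams of spectra.
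\end{definition}

For a finite group $\Gamma$, the functor $(-)^{h\Gamma}$ commutes with colimits of moderate filtered diagrams.

\begin{corollary}\label{cor:valuation}
Let $V$ be a henselian valuation ring over $O_r$. If the values of $F$ have $\pi_i=0$ for $i>0$, then so does $LF\br V_r$. If a finite group $\Gamma$ acts on a moderate $F$, then $L(F^{h\Gamma})\br V_r\simeq(LF\br V_r)^{h\Gamma}$.
\end{corollary}
\begin{proof}
By local uniformization, $V$ is ind-smooth over $k$. So $LF(V)$ is a filtered colimit of values of $F$, and both claims hold for $r=0$. In general, $\ol V$ is zero or a henselian valuation ring. The functor $F\mapsto\ol F$ preserves the bound and commutes with $(-)^{h\Gamma}$. We conclude by induction, using Proposition~\ref{prop:stalks}(i).
\end{proof}

\section{Log \texorpdfstring{$h$}{h}-descent}
\label{sec:descent}

In this section we extend every moderate motivic sheaf to a log $h$-sheaf. We fix one of two cases. In the \emph{rational case}, $F$ has rational values. In the \emph{bounded case}, we shift so that the values of $F$ have $\pi_i=0$ for $i>0$. In each case $F'$ is again a motivic sheaf of the same kind.

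\begin{theorem}\label{thm:extension}
Let $F$ be a moderate motivic sheaf. There is a $\square$-invariant log $h$-sheaf $EF$ on $\lSch$ of the same kind, functorial in $F$, with a natural map $LF\to EF$ that induces an equivalence $F\simeq EF|_{\lSm}$.
\end{theorem}

The \emph{$kh$-topology} on $\lSch$ is generated by the strict $h$-covers and the base changes of the maps $[n]$. Let $G=G_F$ be the $kh$-sheafification of $LF$ in the rational case, and of $\tau_{\leq0}LF$ in the bounded case. It is of the same kind as $F$.

Let $V$ be an $O_r$-algebra that is a valuation ring with algebraically closed fraction field. Then $\br V_r$ lifts along all $kh$-covers, so it is a point of the $kh$-topos. By Corollary~\ref{cor:valuation}, in both cases
\begin{equation}\label{eq:stalk}
G\br V_r\simeq LF\br V_r.
\end{equation}
We first show that these points detect vanishing on free log schemes.

\begin{lemma}\label{lem:vanishing}
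\begin{enumerate}[(i)]
\item Let $(H_n)$ be a moderate direct system of spectra, indexed by the positive integers under divisibility. Suppose each $H_n\to H_{nm}$ identifies $H_n$ with the homotopy fixed points of a finite group acting on $H_{nm}$. If $\colim H_n=0$, then $H_1=0$.
\item Let $X=T(f_1,\dots,f_r)$, and let $H$ be a moderate $kh$-sheaf on $\lSch/X$. Suppose $H\br V_r=0$ for every valuation ring $V$ over $T\times_{\A^r}\Spec O_r$ with algebraically closed fraction field. Then $H(X)=0$. For $r=0$, it suffices that $H$ be an $h$-sheaf on $\Sch/T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a rational system, all transition maps are injective on homotopy groups. For a system that is bounded above and nonzero, they are injective in the highest degree in which some $H_n$ has nonzero homotopy. The claim follows.

(ii) Let $X_n\to X$ be obtained by adjoining $\mu_n$ to $k$ and pulling back along $[n]$ in all $r$ coordinates. Each $X_{nm}\to X_n$ is a $kh$-cover and a torsor under a finite group. By (i), it suffices to show $\colim H(X_n)=0$. Let $T_\infty:=\lim\ul{X_n}$, and consider the cdh-sheaf $W\mapsto H\br W_r$ on finitely presented $T_\infty$-schemes. We show that it is zero.

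If $H$ is bounded above, this is an $h$-sheaf that is bounded above and has zero stalks, so it vanishes. Suppose $H$ is rational. A finite locally free surjection $W'\to W$ induces a split surjection of the free rational $h$-sheaves, by the transfer of \cite[\S5]{SV}. So it induces an injection on the homotopy groups of $H$. The absolute integral closure of a henselian valuation ring $V$ is a valuation ring and a filtered union of finite free $V$-algebras. Hence $H\br V_r=0$ for every henselian valuation ring $V$ over $T_\infty$. These are the points of the cdh-topos of $T_\infty$ \cite{GK}. That topos is hypercomplete, because $T_\infty$ is integral over $T$ and so has finite valuative dimension \cite[Corollary 2.4.16]{EHIK}. Thus the sheaf vanishes.
\end{proof}

The presheaf $G_F(-\times\bG)$ is a $kh$-sheaf that receives a map from $LF'$. So there are natural maps $G_{F'}(X)\to G_F(X\times\bG)\to G_F(X\times\pt_\N)$.

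\begin{proposition}\label{prop:free}
Let $X\in\lSch$ be locally free.
\begin{enumerate}[(i)]
\item If $f\in\Gamma(X,\cO)$ and $Z$ is a strict closed subscheme containing the zero locus of $f$, then $G(X|Z)\simeq G(X(f)|Z)$.
\item The map $G_{F'}(X)\to G_F(X\times\pt_\N)$ is an equivalence.
\item If $X=T(f_1,\dots,f_r)$ and $m$ is the logarithm of one of the $f_i$, then $\sigma_m$ induces an equivalence on $G(X\times\pt_\N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Zariski descent we may assume $X$ is free of rank $r$. The fiber of each map, as a functor of log schemes over $X$, is a moderate $kh$-sheaf. By Lemma~\ref{lem:vanishing}(ii), it suffices to treat $\br V_r$ in place of $X$, where $V$ has algebraically closed fraction field. In (i) we first reduce to the case where $Z$ is the zero locus of $f$, by applying that case to both $X$ and $Z$.

(i) We begin with a general observation. Let $W$ be a log scheme over $k(\mu_n)$ with functions $f=g^n$. Then
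\begin{equation}\label{eq:root}
G(W(f)|Z)\simeq G(W(g)|Z).
\end{equation}
Indeed, the pullback of $[n]$ to $W(f)$ is the $\mu_n$-torsor $W':=(W[s]/(s^n-f))(s)$. The loci $s=\zeta g$ define an equivariant strict finite morphism $\mu_n\times W(g)\to W'$, which is an isomorphism outside $Z$. Strict excision and descent along $W'\to W(f)$ give \eqref{eq:root}.

Now consider $\br V_r$. The claim is trivial if $f$ is zero or a unit in $V$. Otherwise, a compatible system of roots of $f$ makes $V$ an $O_{r+1}$-algebra. Then $\ol V$ is the reduction of $V/f$, and it is a valuation ring with algebraically closed fraction field. By \eqref{eq:root} and \eqref{eq:stalk}, we must show that the square
\[
\begin{array}{ccc}
LF\br V_r&\longrightarrow&LF\br V_{r+1}\\
\downarrow&&\downarrow\\
LF\br{\ol V}_r&\longrightarrow&LF\br{\ol V}_{r+1}
\end{array}
\]
is cartesian. By Proposition~\ref{prop:stalks}(i), the map on horizontal cofibers is the identity of $L\ol F\br{\ol V}_r$.

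(ii) For each $n$, let $H_n$ be the fiber of $LF'\br V_r\to G(\br V_r\times\pt_\N)$. The power maps of $\bG$ and $\pt_\N$ make these into a direct system. We claim $H_n\simeq H_{nl}^{h\mu_l}$. For the target, this is descent along $[l]$, since the pullback of $[l]$ to $\pt_\N$ is a nilpotent thickening of $\pt_\N$. For the source, Kummer descent along $[l]\colon\bG\to\bG$ gives $F'\simeq(F')^{h\mu_l}$, and we apply Corollary~\ref{cor:valuation}. The colimit of the $H_n$ vanishes by \eqref{eq:stalk} and Proposition~\ref{prop:stalks}(ii). Hence $H_1=0$ by Lemma~\ref{lem:vanishing}(i).

(iii) We may assume $m$ is the logarithm of $f_1$. On $\br V_r$, the element $m/n$ is defined for all $n$. Let $H_n$ be the fiber of $\sigma_{m/n}^*$ on $G(\br V_r\times\pt_\N)$. We have $[l]\circ\sigma_{m/nl}=\sigma_{m/n}\circ[l]$, and shears commute with $\mu_l$. So the $H_n$ form a direct system with $H_n\simeq H_{nl}^{h\mu_l}$. Its colimit vanishes by Proposition~\ref{prop:stalks}(iii), and we conclude as in (ii).
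\end{proof}

\begin{proposition}\label{prop:smooth}
\begin{enumerate}[(i)]
\item If $Y\in\lSm$ is locally free, then $F(Y)\simeq G(Y)$.
\item If $X\in\lSch$ is locally free, then $G(X)\simeq G(X\times\square)$ and $G(X\times\bG)\simeq G(X\times\pt_\N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We may assume $Y=T(x_1,\dots,x_r)$ with $T$ smooth over $\A^r$. We induct on $r$, for all $F$ at once.

Let $r=0$. A morphism from a scheme to a log smooth scheme factors through the smooth open set where the log structure is trivial. So $LF|_\Sch$ is the left Kan extension of $F|_\Sm$, and we obtain a map $F^\natural\to G|_\Sch$. The source is an $h$-sheaf by Theorem~\ref{thm:schemes}. It is moderate, since by resolution its values are finite limits of values of $F$. The map is an equivalence on stalks by \eqref{eq:stalk}, so it is an equivalence by Lemma~\ref{lem:vanishing}(ii).

For $r>0$, write $Y=Y_0(x_r)$, and let $Z\subset Y_0$ be the zero locus of $x_r$. By induction, it suffices to compare the cofibers of $F(Y_0)\to F(Y)$ and $G(Y_0)\to G(Y)$. By $(*)$ we may assume $Y_0=Z\times\A^1$. We may then replace $Y\to Y_0$ by $Z\times\bG\to Z\times\square$. By Proposition~\ref{prop:free}(i), the cofiber for $G$ restricts isomorphically to the cofiber of $G(Z)\to G(Z\times\pt_\N)$. It remains to see that
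\[
F(Z\times\square)\to G(Z)\qquad\text{and}\qquad F(Z\times\bG)\to G(Z\times\pt_\N)
\]
are equivalences. The first is one by induction. The second is the composite $F'(Z)\to G_{F'}(Z)\to G_F(Z\times\pt_\N)$, so it is one by induction and Proposition~\ref{prop:free}(ii).

(ii) We prove $\square$-invariance for free $X$ by induction on the rank, again for all $F$ at once. On $\Sch$, the fiber of $G\to G(-\times\square)$ is a cdh-sheaf that vanishes on $\Sm$ by (i), so it is zero. Let $X=X_0(f)$, and let $Z\subset X_0$ be the zero locus of $f$. By Proposition~\ref{prop:free}(i), it suffices to treat $X_0$, $Z$, and $Z\times\pt_\N$. The first two have smaller rank. By Proposition~\ref{prop:free}(ii), the third case is the statement for $F'$ and $Z$.

The second equivalence follows from the first, by applying Proposition~\ref{prop:free}(i) Zariski locally to $X\times\bG\to X\times\square$.
\end{proof}

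\begin{proposition}\label{prop:blowup}
Let $X=X_0(f_1,f_2)$ with $X_0$ free, and let $X':=X\times_{\A_\N^2}\Bl$. Then $G(X)\simeq G(X')$.
\end{proposition}
\begin{proof}
Note that $X'=X_0\times_{\A^2}\Bl$. Let $\Theta(X_0)$ be the fiber of $G(X)\to G(X')$. As a functor of $X_0$ over $\A^2$, it satisfies strict excision. Let $Z_i\subset X_0$ be the zero locus of $f_i$, and put $Z:=Z_1\cup Z_2$. By excision and symmetry, it suffices to prove the following three statements. We write $(t_1,t_2)$ for the coordinates of $\A_\N^2$, and $w:=t_2/t_1$.

\emph{(a) $\Theta(X_0|Z)=0$.} By Proposition~\ref{prop:free}(i), removing the log structure that comes from $\A_\N^2$ or $\Bl$ does not change $G(-|Z)$. This replaces $X'\to X$ by $X_0\times_{\A^2}\ul\Bl\to X_0$. The latter is strict, proper, and an isomorphism outside $Z$.

\emph{(b) If $f_2=0$, then $\Theta(X_0|Z_1)=0$.} Let $X''\subset X'$ be the strict closed subscheme $w=0$. It agrees with $X'$ outside $Z_1$, so $G(X'|Z_1)\simeq G(X''|Z_1)$. Since $t_2=t_1w$, the morphism $X''\to X$ is the shear of $X_0(f_1)\times\pt_\N$ by the logarithm of $f_1$. We apply Proposition~\ref{prop:free}(iii) over $X_0$ and over $Z_1$.

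\emph{(c) If $f_1=f_2=0$, then $\Theta(X_0)=0$.} Here $X'=X_0\times C$, where $C\subset\Bl$ is the exceptional curve with the induced log structure. The pair $(t_1,w)$ defines a morphism $\varphi\colon C\to\pt_\N\times\bG$. It is an isomorphism over $w\neq\infty$. Over $w\neq0$ it is the shear by $w^{-1}$, because $t_1=t_2w^{-1}$. So $\varphi$ induces an equivalence on $G(X_0\times-)$. Let $j\colon\pt_\N^2\to C$ be the point $w=0$. Then $\varphi j$ is the standard inclusion, which induces an equivalence by Proposition~\ref{prop:smooth}(ii). Hence $j$ induces an equivalence. The composite of $j$ with $C\to\pt_\N^2$ is a shear, so $C\to\pt_\N^2$ induces an equivalence too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $EF$ be the Zariski sheafification of the presheaf
\begin{equation}\label{eq:plus}
X\longmapsto\colim_{X'\to X}G(X'),
\end{equation}
where the colimit runs over the filtered system of log blow-ups of $X$. It is of the same kind as $F$.

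Suppose $X$ has a chart. Then the $X_\Sigma$ are cofinal among the log blow-ups of $X$, and likewise over any open subset of $X$. Fix a smooth $\Sigma$. Every subdivision is refined by one obtained from $\Sigma$ by successive star subdivisions along two-dimensional cones \cite[\S2]{DCP}. By Proposition~\ref{prop:blowup} and Zariski descent, $G$ inverts each of these steps. So on open subsets $U\subset X$, the presheaf \eqref{eq:plus} is the Zariski sheaf $U\mapsto G(U_\Sigma)$. We obtain
\[
EF(X)\simeq G(X_\Sigma)\qquad\text{for every smooth }\Sigma.
\]
It follows that $EF$ agrees with $G$ on locally free log schemes. Applying the formula on toric charts, we also see that $EF$ inverts $X_\Sigma\to X$ for every $\Sigma$. Proposition~\ref{prop:smooth} now shows that $EF$ is $\square$-invariant and that $F\simeq EF|_\lSm$.

By Theorem~\ref{thm:generators}, it remains to check descent along strict $h$-covers of $X$ and along base changes to $X$ of the morphisms \eqref{eq:three}. We may work Zariski locally on $X$ and replace $X$ by $X_\Sigma$. So we may assume $X$ is free.

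For a strict $h$-cover, all terms of the \v{C}ech nerve are free, and $G$ satisfies descent. A base change of $\Bl\to\A_\N^2$ is a monomorphism, locally of the form $X_\Sigma\to X$, so $EF$ inverts it.

Let $Y\to X$ be a base change of $[n]$. By the strict case we may adjoin $\mu_n$, so that $Y\to X$ is a $\mu_n$-torsor. Locally there is a chart of $X$ containing the element whose root is taken. Then $Y$ has a chart with the same dual cone, and the log blow-ups $Y\times_XX_\Sigma$ are cofinal. Since $G$ is moderate,
\[
EF(Y)^{h\mu_n}\simeq\colim_\Sigma G(Y\times_XX_\Sigma)^{h\mu_n}\simeq\colim_\Sigma G(X_\Sigma)\simeq EF(X).
\]

Finally, consider $X(f)\to X$, and let $Z$ be the zero locus of $f$. The terms $X(f,\dots,f)$ of the \v{C}ech nerve are free. By Proposition~\ref{prop:free}(i), $G(-|Z)$ sends the augmented nerve to a constant diagram. Over $Z$, the nerve is $Z\times\pt_\N^{\bullet+1}$. By Proposition~\ref{prop:smooth}(ii), the map
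\[
G(Z\times\bG^{\bullet+1})\to G(Z\times\pt_\N^{\bullet+1})
\]
is an equivalence of cosimplicial spectra. The totalization of the source is $G(Z)$, because $\bG$ has a $k$-point. This completes the proof.
\end{proof}

\begin{remark}\label{rmk:psi}
By construction $EF=\Psi(LF)$, where $\Psi$ is the composite of truncation (in the bounded case), $kh$-sheafification, the operation \eqref{eq:plus}, and Zariski sheafification. The functor $\Psi$ is defined on all presheaves on $\lSch$. The natural map $H\to\Psi H$ is an equivalence if $H$ is a log $h$-sheaf of the given kind. Apart from the truncation, none of the steps changes the stalks at points of the log $h$-topos.
\end{remark}

\section{Applications}
\label{sec:applications}

In this section we identify log $h$-motives and compute the log $h$-cohomology of differential forms.

\subsection{Logarithmic \texorpdfstring{$h$}{h}-motives}

Let $\ul{\logSH}{}^\eff_\lh(k)$ be the $\infty$-category of $\square$-invariant log $h$-sheaves on $\lSch$. For such a sheaf $H$ and $X\in\lSch$, the presheaf $H(X\times-)$ on $\lSm$ is a motivic sheaf. Hence $H$ is $(\P^m,\P^{m-1})$-invariant for all $m$. Our category is therefore that of \cite[Definition 4.22]{OPO}, formed with log schemes of finite type. The rational objects of $\ul{\logSH}{}^\eff_\lh(k)$ and $\logSH^\eff_\letale(k)$ form the categories $\ul{\logDA}{}^\eff_\lh(k,\Q)$ and $\logDA^\eff_\letale(k,\Q)$.

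\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic zero. The restriction functor
\[
\mathrm{res}\colon\ul{\logSH}{}^\eff_\lh(k)\to\logSH^\eff_\letale(k)
\]
is conservative. It induces an equivalence between the full subcategories of objects that are bounded above. It also induces an equivalence between the full subcategories of rational objects.
\end{theorem}
\begin{proof}
Let $H$ be a $\square$-invariant log $h$-sheaf that vanishes on $\lSm$. It suffices for conservativity to show that $H$ vanishes on free log schemes, since $H$ is a Zariski sheaf and inverts log blow-ups. We induct on the rank, for all such $H$ at once. In rank zero, we use resolution of singularities and strict excision. Let $X=X_0(f)$, and let $Z\subset X_0$ be the zero locus of $f$. By Proposition~\ref{prop:excision} and induction,
\[
H(X)\simeq H(Z\times\pt_\N)\simeq H(Z\times\bG).
\]
The last term vanishes by induction applied to $H(-\times\bG)$.

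Now fix the rational or the bounded case. Theorem~\ref{thm:extension} gives a functor $E$ and a natural equivalence $\eta\colon\mathrm{id}\simeq\mathrm{res}\circ E$. For a log $h$-sheaf $H$ of the given kind, the counit of left Kan extension and Remark~\ref{rmk:psi} give a natural map
\[
\varepsilon\colon E(\mathrm{res}\,H)=\Psi L(\mathrm{res}\,H)\to\Psi H\simeq H.
\]
The composite $\mathrm{res}(\varepsilon)\circ\eta$ is the identity. So $\mathrm{res}(\varepsilon)$ is an equivalence, and by conservativity so is $\varepsilon$. Thus $E$ is inverse to $\mathrm{res}$. Shifting handles all upper bounds.
\end{proof}

\begin{corollary}
The inclusion $\lSm\subset\lSch$ induces a symmetric monoidal equivalence
\[
\logDA^\eff_\letale(k,\Q)\simeq\ul{\logDA}{}^\eff_\lh(k,\Q),
\]
and hence an equivalence of $\P^1$-stabilizations.
\end{corollary}
\begin{proof}
The inclusion preserves products, so the left adjoint of $\mathrm{res}$ is symmetric monoidal. It is an equivalence by Theorem~\ref{thm:main}.
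\end{proof}

\subsection{Logarithmic differentials}

Let $\Omega^q$ be the presheaf $X\mapsto\Gamma(X,\Omega^q_{X/k})$ of log differential forms, and let $\Omega^q_\lh$ be its log $h$-sheafification. The presheaf $F^q:=R\Gamma_\Zar(-,\Omega^q)$ on $\lSm$ is a motivic sheaf \cite[Chapter 9]{logDM}, and it is bounded above by $0$. To compare $EF^q$ with $\Omega^q_\lh$, we use the following local models.

\begin{lemma}\label{lem:basis}
Every $X\in\lSch$ has a log $h$-cover by log schemes $Y\times\pt_\N^b$, where $Y=T(x_1,\dots,x_a)$ and $T$ is smooth over $\A^a$.
\end{lemma}
\begin{proof}
We may assume $X=W(f_1,\dots,f_r)$. We induct on $\dim W$, and we may assume $W$ is integral. Let $b$ be the number of $f_i$ that are zero, and let $g$ be the product of the others. Choose a resolution $W'\to W$ on which the zero locus of $g$ is a strict normal crossing divisor $D$. Each nonzero $f_i$ is a section of the log structure of $(W',D)$. We obtain a proper morphism $(W',D)\times\pt_\N^b\to X$, which is an isomorphism outside a closed subscheme $Z$ of smaller dimension. Together with $Z$ it forms a log cdh-cover. Now apply the induction hypothesis to $Z$.
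\end{proof}

\begin{theorem}\label{thm:forms}
Let $k$ be a field of characteristic zero, and let $q\geq0$.
\begin{enumerate}[(i)]
\item For every qcqs fs log scheme $X$ over $k$ and every $m\geq1$,
\[
R\Gamma_\lh(X,\Omega^q_\lh)\simeq R\Gamma_\lh(X\times(\P^m,\P^{m-1}),\Omega^q_\lh).
\]
\item For $X=Y\times\pt_\N^b$ with $Y\in\lSm$ and $b\geq0$, the natural map
\[
R\Gamma_\Zar(X,\Omega^q)\to R\Gamma_\lh(X,\Omega^q_\lh)
\]
is a quasi-isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
The bundle $\Omega^1_\bG$ is trivial with basis $d\log x$, this form is also a basis of $\Omega^1_{\pt_\N}$, and $R\Gamma(\P^1,\cO)=k$. Hence for $Y\in\lSm$, restriction gives an equivalence
\begin{equation}\label{eq:restriction}
R\Gamma_\Zar(Y\times\bG^b,\Omega^q)\simeq R\Gamma_\Zar(Y\times\pt_\N^b,\Omega^q).
\end{equation}

Let $C$ be the cofiber of the natural map $LF^q\to R\Gamma_\Zar(-,\Omega^q)$ of presheaves on $\lSch$. We claim that every class in $\pi_iC(X)$ vanishes on a log $h$-cover of $X$. We may assume $X=Y\times\pt_\N^b$ is as in Lemma~\ref{lem:basis}. Let $A$ be the henselization of $T\times_{\A^a}\Spec O_a$ at a point. It is a domain and is ind-smooth over $O_a$. View it as an $O_{a+b}$-algebra in which the last $b$ variables are zero. Applying Proposition~\ref{prop:stalks}(ii) $b$ times gives
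\[
F^q(\br A_a\times\bG_\infty^b)\simeq LF^q\br A_{a+b}.
\]
The composite to $R\Gamma_\Zar(\br A_{a+b},\Omega^q)$ is a filtered colimit of maps \eqref{eq:restriction}. So $C\br A_{a+b}=0$. By quasi-compactness, the given class vanishes after adjoining $n$th roots of the log structure for some $n$ and passing to a strict Nisnevich cover. This proves the claim.

By the claim and Remark~\ref{rmk:psi}, both maps in
\[
EF^q\leftarrow\tau_{\leq0}LF^q\to R\Gamma_\lh(-,\Omega^q_\lh)
\]
induce isomorphisms on log $h$-homotopy sheaves. All three presheaves are bounded above, and the outer two are log $h$-sheaves. Therefore
\[
R\Gamma_\lh(-,\Omega^q_\lh)\simeq EF^q\quad\text{on }\lSch,
\]
compatibly with the maps from $LF^q$. Theorem~\ref{thm:extension} now gives (i) for $X\in\lSch$, and (ii) for $b=0$. Part (ii) for general $b$ follows from \eqref{eq:restriction} and Proposition~\ref{prop:excision}(ii).

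It remains to prove (i) for general $X$. By Zariski descent we may assume $X$ is affine with a chart. Then $X=\lim X_i$, with $X_i\in\lSch$ and strict affine transition maps. Log $h$-cohomology can be computed on the site of finitely presented log schemes over $X$. That site is the colimit of the corresponding sites of the $X_i$, because the generating covers of Theorem~\ref{thm:generators} descend to a finite stage; for strict $h$-covers see \cite[\S6]{Rydh}. Since $\Omega^q$ takes such limits to colimits, \cite[Expos\'e VI, \S8]{SGA4} gives
\[
H^p_\lh(X,\Omega^q_\lh)\cong\colim_iH^p_\lh(X_i,\Omega^q_\lh).
\]
The same holds for the products with $(\P^m,\P^{m-1})$, and (i) follows.
\end{proof}

Part (i) is \cite[Conjecture 4.17]{OPO}, and part (ii) contains \cite[Conjecture 4.18]{OPO}. In particular, \cite[Theorem 4.20, Corollary 4.21]{OPO} hold unconditionally.

For $X\in\lSch$, let $\ul\Omega^q_X$ be the complex of $\cO_X$-modules given by $U\mapsto R\Gamma_\lh(U,\Omega^q_\lh)$ on the Zariski site, with $\ul\Omega^{-1}_X=0$. If the log structure is trivial, the proof of Proposition~\ref{prop:smooth}(i) identifies it with $(F^q)^\natural$. This is the $q$th Du Bois complex \cite{HJ}.

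\begin{corollary}\label{cor:dubois}
Let $X\in\lSch$.
\begin{enumerate}[(i)]
\item For $f\in\Gamma(X,\cO)$ with zero locus $i\colon Z\to X$, there is a residue triangle
\[
\ul\Omega^q_X\to\ul\Omega^q_{X(f)}\to i_*\ul\Omega^{q-1}_Z.
\]
\item The complex $\ul\Omega^q_X$ has bounded coherent cohomology. If $X$ is proper, then $\bigoplus_pH^p_\lh(X,\Omega^q_\lh)$ is finite dimensional.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $H^q:=R\Gamma_\lh(-,\Omega^q_\lh)$. The $\cO$-linear map
\[
H^q\oplus H^{q-1}\to H^q(-\times\bG),\qquad(a,b)\mapsto a+b\wedge d\log x,
\]
is an equivalence on $\lSm$ by Theorem~\ref{thm:forms}(ii). So it is an equivalence on $\lSch$ by the conservativity in Theorem~\ref{thm:main}. By Proposition~\ref{prop:excision}, the cofiber of $H^q(X)\to H^q(X(f))$ is that of $H^q(Z)\to H^q(Z\times\bG)$. This proves (i).

Part (ii) is known for schemes, and it follows for free $X$ by (i) and induction on the rank. In general, $\ul\Omega^q_X$ is locally the derived pushforward of $\ul\Omega^q_{X_\Sigma}$ along the proper morphism $X_\Sigma\to X$, for a smooth subdivision $\Sigma$.
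\end{proof}

\end{document}
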